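\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\conv}{conv}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}
\title{Search Makes Persuaders (Local) Monopolists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the equilibria of the search market of \cite{BL}, in which competing sellers disclose information about a common state. When sellers observe the buyer's belief, the equilibrium profit functions are exactly the concave functions that solve a monopolist's persuasion problem near each of their corners and pass an explicit test against the search cost. This yields a necessary and sufficient condition for the informational Diamond paradox. When buyers are anonymous, vanishing search costs eliminate randomized persuasion but not pooling: every limit outcome is that of a partition of the states. With one product, we determine the limit outcomes exactly.
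\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D82; D83

\section{Introduction}

The Diamond paradox (\cite{diamond}) rests on a local argument. A buyer who must pay to see another seller tolerates slightly worse terms than the market offers, so each seller worsens his terms until a small change no longer pays. If profit is single-peaked in price, that happens only at the monopoly price. In a persuasion problem, the distance between a local optimum and a global one is much less clear.

\cite{BL} bring this question to information. Their sellers carry the same products, and a buyer goes from one to the next to learn which product suits her. If sellers can track her belief, then the monopolist's disclosure policy is an equilibrium. They give a sufficient condition on the product line for uniqueness, and show by example that there can be other equilibria. If buyers are anonymous, then some equilibria approach full information as the search cost vanishes. These results leave two questions open. What are the equilibria with tracking, and exactly when does the paradox hold? And what, apart from full information, can anonymity deliver? As far as we know, neither has been answered.

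This paper settles the first question, for any finite numbers of states and products and every search cost. Call a concave function of the buyer's belief a \textit{local envelope} if, at each of its corners, it touches the seller's payoff and lies above that payoff nearby. There are finitely many local envelopes, and the monopolist's value is the largest. Theorem \ref{main} states that every equilibrium profit function is a local envelope, and that each local envelope is an equilibrium profit function precisely when the search cost does not exceed an explicit positive threshold. It also identifies the signals that buyers receive. A finite deletion procedure then decides whether the paradox holds. Theorem \ref{lines} shows that it can fail only if margins differ across products and some option is a \textit{compromise}: a best choice under uncertainty that is best in none of the possible states.

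The reason is as follows. Near a corner of the profit function, the next seller would tell the buyer almost nothing, so she strictly prefers to stop. The current seller can spend this slack by pooling a little more, and so no local improvement can remain. Far from the corners, the next seller may provide valuable information. There the buyer would leave, and the monopolist's improvements are out of reach.

Our second set of results concerns anonymous buyers. Theorem \ref{partition} states that, as the search cost vanishes, every limit outcome is one in which the buyer learns a partition of the states and chooses optimally given its cell. Theorem \ref{single} gives the exact set of limit outcomes when there is one product. Full information is one of them, but if every state has small probability, another is close to monopoly. With several products we obtain necessary conditions only.

The closest paper to this one is of course \cite{BL}. The model is theirs, as are Lemma \ref{absorb} and the observations that vertical differentiation can upset uniqueness and that an anonymous buyer can discipline sellers by sampling repeatedly. The equilibria we build for Theorem \ref{single} extend their two-state example, in which bad news is conclusive.

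The pooling step is the informational form of Diamond's argument. Besides \cite{BL}, it appears in \cite{W}, who uses it to rule out active search when firms set prices and match values are independent across firms. See also \cite{AW} and \cite{HL}, and \cite{BK} for heterogeneous search costs. With independent values, one firm's signal says nothing about the next firm's product. With a common state, it changes what the next seller will disclose, and this is the source of the multiplicity studied here.

Finally, we use the concavification approach of \cite{KG}. The reduction to the vertices of the buyer's best-response regions is familiar from \cite{LN}, where finitely many senders speak in turn and listening is free. Deviations that simulate rivals' signals, as in our Lemma \ref{simulate}, also appear in \cite{GHHS}.

\section{Model}

There is a finite set of states $S$. Let $\Delta$ be the set of beliefs, $\Delta^\circ$ the set of full-support beliefs, and $\delta_s$ the degenerate belief on state $s$. The prior is $p\in\Delta^\circ$. A buyer chooses one action from a finite set $A$, which consists of products and an option to exit. Action $a$ gives her utility $u_a\in\mathbb{R}^S$ and gives the seller at whom she stops a margin $m_a$. Products have $m_a>0$, while exit has $u_a=0$ and $m_a=0$. Define
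\[v(q)=\max_a u_a\cdot q,\qquad R_a=\{q: u_a\cdot q=v(q)\},\qquad \pi(q)=\max\{m_a: q\in R_a\}.\]
The buyer breaks ties among actions by a fixed rule that favors the seller, so $\pi(q)$ is his payoff if she stops at $q$. It is upper semicontinuous. Write $L(q)=\sum_s q_s\pi(\delta_s)$ for the profit from full disclosure.

We make one generic assumption: \textit{an action that is optimal at some belief is uniquely optimal at some belief with the same support}.\footnote{If it fails, then $\max_{q}\min_{b\ne a}(u_a-u_b)\cdot q=0$ for some action $a$ and some face of $\Delta$ over which $q$ ranges. This number moves one for one when a constant is added to $u_a$ (or, if $a$ is exit, subtracted from every product). So failure is confined to a null set of utilities.} It implies that each state has a unique best action, and that each $R_a$ is the closure of $R_a\cap\Delta^\circ$.

There is a continuum of identical sellers. The buyer's first visit is free and each later one costs $c>0$. For now, a seller observes her belief $q$ and offers a signal. We identify the signal with a \textit{splitting} of $q$, that is, a distribution $\rho$ over posteriors with mean $q$. Its \textit{value} is $\int v\,d\rho-v(q)$. As in \cite{BL}, sellers use a common Markov strategy, a Borel map $\sigma$ from beliefs $q$ to splittings $\sigma_q$. Let $I(q)$ be the value of $\sigma_q$.

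After a visit, the buyer's payoff is the unique bounded solution of
\[\label{bell}\tag{$\star$} W(q)=\max\Big\{v(q),\ -c+\int W\,d\sigma_q\Big\}.\]
She stops on a Borel set $Q$, which contains every belief at which the first term is strictly larger and none at which it is strictly smaller. The pair $(\sigma,Q)$ is an \textit{equilibrium} if, for every $q$, $\sigma_q$ maximizes $\int\pi 1_Q\,d\rho$ over all splittings of $q$. The maximum, $\Pi(q)$, is concave in $q$. The \textit{profit function} of the equilibrium is the infimum $g$ of the affine functions above $\Pi$. It equals $\Pi$ on $\Delta^\circ$, and so at the prior. It is also continuous.\footnote{It is upper semicontinuous by construction, and a finite concave function on a polytope is lower semicontinuous (\citealp[Theorem 10.2]{R}).}

A belief $e$ is a \textit{corner} of a continuous concave function $g$ if $g(e)>\lambda g(q)+(1-\lambda)g(q')$ whenever $e=\lambda q+(1-\lambda)q'$ with $q\ne q'$ and $0<\lambda<1$. Degenerate beliefs are always corners. A splitting $\rho$ of $q$ is \textit{tight} if $\int g\,d\rho=g(q)$. We use two standard facts.

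\begin{remark}\label{facts}
Every belief has a tight splitting onto finitely many corners, because a compact convex set (here, the truncated hypograph of $g$) is the convex hull of its extreme points. The only tight splitting of a corner is the trivial one, because any other can be divided into two parts with distinct means.
\end{remark}

A \textit{local envelope} is a continuous concave function $g$ on $\Delta$ such that, at each corner $e$,
\[g(e)=\pi(e)\qquad\text{and}\qquad g\ge\pi\text{ on a neighborhood of }e.\]
Let $X$ be the finite set of vertices of the polytopes $R_a$. For a set $E\subseteq X$ that contains the degenerate beliefs, let $g_E(q)$ be the maximum of $\int\pi\,d\rho$ over splittings of $q$ supported on $E$. By linear programming duality, $g_E$ is the minimum of finitely many affine functions. Its corners lie in $E$, and it equals $\pi$ at each of them. Since $g_X\ge m_a$ at the vertices of $R_a$, we have $g_X\ge\pi$. Thus $g_X$ is the concave envelope of $\pi$, which is the monopolist's value (\cite{KG}), and it is a local envelope.

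We begin by recalling why the buyer never visits a second seller.

\begin{lemma}\label{absorb}
In any equilibrium, $\sigma_q(Q)=1$ for all $q$. Moreover, $q\in Q$ if $I(q)<c$, and $q\notin Q$ if $I(q)>c$.
\end{lemma}
\begin{proof}
Degenerate beliefs are in $Q$. If $r\notin Q$, then $0\le v(r)\le -c+\sum_s r_sv(\delta_s)$, since the buyer cannot do better than to learn the state. So some product is best in a state that $r$ deems possible, and $L(r)>0$. If $\sigma_q(Q)<1$, a seller therefore gains by disclosing the state whenever the posterior would fall outside $Q$. Hence $\sigma_q(Q)=1$. As $W=v$ on $Q$, the second term in \eqref{bell} equals $v(q)+I(q)-c$.
\end{proof}

\begin{lemma}\label{local}
Every equilibrium profit function is a local envelope.
\end{lemma}
\begin{proof}
Let $g$ be the profit function. For $q\in\Delta^\circ$,
\[g(q)=\int\pi1_Q\,d\sigma_q\le\int g\,d\sigma_q\le g(q),\]
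so $\sigma_q$ is tight. Let $e$ be a corner, and let $q_n\to e$ with $q_n\in\Delta^\circ$. By continuity of $g$, every weak limit point of $(\sigma_{q_n})$ is a tight splitting of $e$. By Remark \ref{facts}, $\sigma_{q_n}$ converges to the point mass on $e$. Because $\pi$ is upper semicontinuous, $g(e)=\lim\int\pi\,d\sigma_{q_n}\le\pi(e)$. Because $v$ is continuous, $I(q_n)\to0$.

The sequence was arbitrary, so $e$ has an open neighborhood in which every full-support belief $q$ has $I(q)<c$. Such a belief is in $Q$, and so $g(q)\ge\pi(q)$. Each $R_a$ is the closure of $R_a\cap\Delta^\circ$ and $g$ is continuous, so $g\ge\pi$ on the whole neighborhood. In particular, $g(e)=\pi(e)$.
\end{proof}

The search cost thus gives a seller a monopolist's freedom close to each corner. This is enough to make the problem finite.

\begin{lemma}\label{finite}
If $g$ is a local envelope with set of corners $E$, then $E\subseteq X$ and $g=g_E$.
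\end{lemma}
\begin{proof}
Let $e\in E$, and choose $a$ with $e\in R_a$ and $m_a=\pi(e)$. If $e$ were not a vertex of $R_a$, it would be the midpoint of two distinct points of $R_a$ arbitrarily close to it. At both, $g\ge m_a=g(e)$, which is impossible at a corner. So $E\subseteq X$. Since $g=\pi$ on $E$, concavity gives $g\ge g_E$, and Remark \ref{facts} gives $g\le g_E$.
\end{proof}

In particular, every local envelope satisfies $0\le g\le g_X$, with $g=g_X$ if and only if $g\ge\pi$.

Wherever $\pi>g$, a seller would like the buyer to stop, so the market must offer enough information to keep her searching. For a local envelope $g$, let $J_g(q)$ be the largest value of a tight splitting of $q$ onto the corners of $g$. This is a linear program. Define
\[c(g)=\inf\{J_g(q):\pi(q)>g(q)\},\]
so that $c(g_X)=\infty$.

\begin{lemma}\label{threshold}
For every local envelope $g$, the function $J_g$ is upper semicontinuous, no tight splitting of $q$ has value above $J_g(q)$, and $c(g)>0$.
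\end{lemma}
\begin{proof}
Let $E$ be the set of corners, and write splittings onto $E$ as probability vectors $\lambda$. Limits of tight splittings are tight, which gives upper semicontinuity. Next, the set of triples
\[\Big(\sum_e\lambda_e e,\ \sum_e\lambda_e g(e),\ y\Big)\quad\text{with}\quad y\le\sum_e\lambda_ev(e)\]
is closed and convex. By Remark \ref{facts} and convexity of $v$, it contains $(r,g(r),v(r))$ for every belief $r$. It therefore contains $(q,g(q),\int v\,d\rho)$ for every tight splitting $\rho$ of $q$. This is the second claim.

Finally, suppose that $\pi(q_n)>g(q_n)$ and $J_g(q_n)\to0$. Passing to a subsequence, we may assume that there is one action $a$ with $q_n\in R_a$ and $g(q_n)<m_a$ for all $n$. We may also assume that the maximizers $\lambda^n$ have a common support $E'$ and converge to some $\lambda$. Take an affine $h\ge g$ with $h(q_1)=g(q_1)$. Tightness of $\lambda^1$ gives $h=g$ on $E'$, and hence on $\conv E'$.

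The limit $q=\sum_e\lambda_e e$ lies in $R_a$, and
\[\sum_e\lambda_ev(e)=v(q)=\sum_e\lambda_e\,u_a\cdot e.\]
So every $e$ with $\lambda_e>0$ lies in $R_a$ and has $g(e)=\pi(e)\ge m_a$. But $\sum_e\lambda_eg(e)=g(q)\le m_a$, so these corners have $g(e)=m_a$. Fix one. The segment from $e$ to $q_1$ lies in $R_a\cap\conv E'$. Along it, $\pi\ge m_a$, while $g$ falls linearly from $m_a$ to $g(q_1)$. Thus $g<\pi$ arbitrarily near $e$, a contradiction.
\end{proof}

We can now state and prove our first main result.

\begin{theorem}\label{main}
For every $c>0$, the equilibrium profit functions are exactly the local envelopes $g$ with $c\le c(g)$. Given such a $g$, a splitting $\rho$ of the prior is offered in some equilibrium with profit function $g$ if and only if
\begin{enumerate}
\item $\rho$ is tight and is concentrated on $\{\pi=g\}$;
\item its value is at least $c$ if $\pi(p)>g(p)$; and
\item its value is at most $c$ if $\rho(\{p\})>0$.
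\end{enumerate}
\end{theorem}
\begin{proof}
First, take an equilibrium. Its profit function $g$ is a local envelope by Lemma \ref{local}. If $q\in\Delta^\circ$ and $\pi(q)>g(q)$, then $q\notin Q$, since otherwise an uninformative signal would earn more than $g(q)$. Lemmata \ref{absorb} and \ref{threshold} give $c\le I(q)\le J_g(q)$. A boundary belief $q$ with $\pi(q)>g(q)$ is a limit of full-support beliefs with the same property, so $J_g(q)\ge c$ by upper semicontinuity. Hence $c\le c(g)$.

The same argument at $q=p$ gives condition 2 for $\rho=\sigma_p$. Condition 1 holds because $\sigma_p(Q)=1$, $\pi\le g$ on $Q$, and $\int\pi\,d\sigma_p=g(p)$. If $\sigma_p(\{p\})>0$, then $p\in Q$, which gives condition 3.

Second, take a local envelope with $c\le c(g)$, and let $\Gamma=\{\pi=g\}$. For $q\in\Gamma$, let $\sigma_q$ be uninformative. For $q\notin\Gamma$, let $\sigma_q$ be the lexicographically first maximizer in the definition of $J_g(q)$, a Borel selection. Put $Q=\{I<c\}$. Corners lie in $\Gamma$ and $\Gamma\subseteq Q$, so every $\sigma_q$ is concentrated on $Q$. It follows that $W=v+\max\{I-c,0\}$ solves \eqref{bell} and that $Q$ is an optimal stopping set.

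If $\pi(q)>g(q)$, then $I(q)=J_g(q)\ge c$, and so $q\notin Q$. Thus $\pi1_Q\le g$. By concavity, no splitting of $q$ earns more than $g(q)$, which is what $\sigma_q$ earns. This is an equilibrium with profit function $g$.

Lastly, let $\rho$ satisfy conditions 1--3. Replace $\sigma_p$ by $\rho$. Let $Q$ be $\{I<c\}$ for the new strategy, together with $p$ if $\rho(\{p\})>0$. Every $\sigma_q$ is still concentrated on $Q$, because $\rho$ is trivial if $p$ is a corner. Condition 3 keeps $I\le c$ on $Q$, and conditions 1 and 2 keep $\pi\le g$ on $Q$. The preceding verification applies unchanged.
\end{proof}

The set of profit functions therefore shrinks as $c$ rises, and for all small $c$ it is the set of all local envelopes.\footnote{If an indifferent buyer is required to stop, use $Q=\{I\le c\}$ in the construction. This works whenever $c<c(g)$, so the convention affects the set of profit functions at finitely many costs at most.}

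\begin{example}\label{vertical}
There are two states, and $q$ is the probability of the second. A basic product has utilities $(-1,3)$ and margin $2$. A premium product has utilities $(-5,7)$ and margin $3$. The buyer exits below $1/4$, takes the basic product between $1/4$ and $1/2$, and takes the premium product above $1/2$.

A local envelope must equal $3$ near $q=1$, so it has a corner at $1/2$. That leaves two of them: $g_X$, which also has a corner at $1/4$, and $g(q)=\min\{6q,3\}$. We have $\pi>g$ on $[1/4,1/3)$, where $J_g(q)=2q-(4q-1)=1-2q$. So $c(g)=1/3$, and the monopoly profit function is the only one exactly when $c>1/3$. At $p=1/4$, a monopolist discloses nothing, earns $2$, and leaves the buyer with $0$. Under $g$, the seller earns $3/2$ and the buyer obtains $1/2$.

With $k$ vertically ordered products whose margins are a strictly concave, increasing function of their purchase thresholds (and this function vanishes at $0$), any subset of the lower $k-1$ thresholds can be skipped in this way. There are then $2^{k-1}$ local envelopes.
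\end{example}

\subsection{When the Paradox Holds}

Say that \textit{the paradox holds} if $g_X$ is the only equilibrium profit function at every $c>0$. By Theorem \ref{main} and Lemma \ref{threshold}, this means that $g_X$ is the only local envelope.

It can be decided by deleting beliefs. Call $e\in E$ \textit{safe} in $E$ if $g_E\ge\pi$ near $e$. Given a nondegenerate corner $e^*$ of $g_X$, start from $E=X\setminus\{e^*\}$ and delete unsafe points one at a time, in any order. If a degenerate belief becomes unsafe, halt and call $e^*$ \textit{forced}.

\begin{lemma}\label{test}
The belief $e^*$ is forced if and only if it is a corner of every local envelope. The paradox holds if and only if every nondegenerate corner of $g_X$ is forced.
\end{lemma}
\begin{proof}
Suppose that some local envelope has a set of corners $E_0$ that omits $e^*$. As long as $E_0\subseteq E$, we have $g_E\ge g_{E_0}$, so every point of $E_0$ is safe and none is deleted. Since $E_0$ contains the degenerate beliefs, $e^*$ is not forced. Conversely, if $e^*$ is not forced, the procedure ends at a set $E$ whose points are all safe. Then $g_E$ is a local envelope of which $e^*$ is not a corner. The last claim follows because, by Remark \ref{facts}, a local envelope that has all the corners of $g_X$ equals $g_X$.
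\end{proof}

\begin{remark}
A point $e\in E$ is unsafe if and only if there are an action $a$ with $e\in R_a$, a vertex $e'$ of $R_a$, and an affine $h$ with $h\ge\pi$ on $E$ and $h(e')<h(e)=m_a$. Indeed, such an $h$ gives $g_E<\pi$ on $(e,e']$. Conversely, if $g_E<\pi$ along a sequence tending to $e$, pass to a subsequence on which one action attains $\pi$ and one affine piece $h$ attains $g_E$. So each step amounts to linear programming, and for a fixed number of states the test runs in polynomial time.
\end{remark}

We next ask which product lines give rise to the paradox. An action is a \textit{compromise} if it is optimal at some belief but is not best in any state in the support of that belief. The basic product in Example \ref{vertical} is one.

\begin{theorem}\label{lines}
\leavevmode
\begin{enumerate}
\item If all products have the same margin, the paradox holds.
\item If no action is a compromise, the paradox holds for all margins.
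\item If some product is a compromise, then, after possibly deleting some states, there are margins for which the paradox fails.
\end{enumerate}
In particular, suppose that exit is not a compromise, as in a covered market. Then the paradox holds for all margins and all subsets of the states if and only if no product is a compromise.
\end{theorem}
\begin{proof}
For the first two parts, let $g=g_E$ be a local envelope with corners $E$, and suppose that $g(q)<\pi(q)$ for some $q$. We find a corner $e$ such that $g<\pi$ on $(e,q]$, which is a contradiction.

First, let the common margin be $1$. Then $\pi(r)=1$ exactly when some product has nonnegative expected utility at $r$. The set $K=\{g=1\}$ is the convex hull of the corners at which $\pi=1$. Choose a product $a$ with $u_a\cdot q\ge0$ and a state $s$ with $u_a(s)\ge0$. Then $\delta_s\in K$ and $q\notin K$. Let $z$ be the last point of $K$ on the segment from $\delta_s$ to $q$.

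As $K$ is a polytope, there is an affine $h$ with $h\ge0$ on $K$ and $h(z)=0>h(q)$. The point $z$ is an average of corners in $K$ at which $h=0$. Since $u_a\cdot z\ge0$, one of them, $e$, has $u_a\cdot e\ge0$. On $(e,q]$, product $a$ has nonnegative expected utility and $h<0$. Hence $\pi=1>g$ there.

Second, suppose that there is no compromise. Choose $a$ with $q\in R_a$ and $g(q)<m_a$. By concavity we may take $q$ to be a vertex of $R_a$. Let $C$ be its support, and let $\Delta_C$ be the face of beliefs supported in $C$. Since $q$ is a vertex, at least $|C|$ actions are optimal at $q$. Each is the unique best action in some state of $C$. So the actions optimal at $q$ are exactly the best actions in the states of $C$, and they include every action that is optimal anywhere on $\Delta_C$.

Put $\bar m=\pi(q)$, and let $E^*$ be the set of corners in $\Delta_C$ at which $\pi=\bar m$. It contains a degenerate belief. On $\Delta_C$ we have $g\le\bar m$, with equality exactly on $\conv E^*$. So there is a linear $h$ with $h(q)<\min_{E^*}h$. Let $e\in E^*$ attain this minimum. Then $g<\bar m$ on $(e,q]$. But some action with margin $\bar m$ is optimal at $e$, and it is also optimal at $q$. Hence $\pi\ge\bar m$ on that segment.

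Third, let product $w$ be a compromise. Take a minimal set of states such that $w$ is best in none of them but is optimal at some belief supported on them, and delete all other states. By minimality, $R_w\subseteq\Delta^\circ$. Some product $b\neq w$ is best in some state $s$, for otherwise exit would be uniquely optimal everywhere. Let $\eta=\min_{r\in R_w}r_s\in(0,1)$. By our generic assumption, there is a belief $\hat q\in R_w\setminus R_b$.

Give $b$ margin $1$ and every other product margin $\varepsilon\in(0,\eta)$. Let $\pi'$ be the resulting payoff and $g$ its concave envelope. Full disclosure shows that $g\ge\eta$ on $R_w$. Also, $g=1$ exactly on $R_b$, so $g(\hat q)<1$. Now raise the margin of $w$ to some $m_w\in(g(\hat q),1)$, and let $\pi$ be the new payoff. It differs from $\pi'$ only on $R_w\setminus R_b$.

At a corner $e$ of $g$, either $g(e)\le\varepsilon$ or $g(e)=1$. In the first case $e\notin R_w$, so $\pi=\pi'$ near $e$. In the second, $\pi(e)=1$ and $g>m_w$ near $e$. In both cases $g(e)=\pi(e)$ and $g\ge\pi$ nearby. So $g$ is a local envelope for $\pi$, and $g(\hat q)<\pi(\hat q)$.
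\end{proof}

\subsection{Anonymous Buyers}

Suppose now that sellers cannot observe beliefs. Each seller chooses one experiment, a map from states to distributions over a standard Borel set of signals, and offers it to all visitors. A visitor sees the experiment and its realization. Realizations are independent across sellers conditional on the state, and new buyers enter the market at a constant rate with prior $p$.

When all sellers use experiment $\mu$, Bayes' rule defines the splittings $\sigma_q$, and the buyer again stops on a set $Q$ that is optimal in \eqref{bell}. Let $q_0=p$, let $q_t$ be her belief after $t$ visits, and let $\tau$ be the first $t\ge1$ with $q_t\in Q$. Since $c>0$, we have $\E\tau<\infty$. Let $f(q,\nu)$ be the expectation of $\pi1_Q$ when a buyer with belief $q$ sees experiment $\nu$. A seller meets both new and experienced buyers, so his profit from $\nu$, per entering buyer, is
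\[U(\nu)=\E\sum_{t=0}^{\tau-1}f(q_t,\nu).\]
The pair $(\mu,Q)$ is an equilibrium if $\mu$ maximizes $U$. Note that $U(\mu)=\E\pi(q_\tau)$.

The \textit{outcome} of an equilibrium is $x=(x_s)_{s\in S}$, where $x_s$ is the distribution of the buyer's final action in state $s$. A \textit{limit outcome} is a limit of equilibrium outcomes along a sequence $c_n\to0$.

\begin{lemma}\label{simulate}
In any equilibrium, $\pi(q_\tau)\ge L(q_\tau)$ almost surely.
\end{lemma}
\begin{proof}
A seller can carry out a new buyer's whole search on her behalf. He draws from $\mu$ until the belief computed from $p$ enters $Q$, and shows her the record. If $L(q_\tau)>\pi(q_\tau)$, he also discloses the state. From new buyers alone this earns $\E\max\{\pi(q_\tau),L(q_\tau)\}$, and other visitors add a nonnegative amount. The total cannot exceed $U(\mu)=\E\pi(q_\tau)$.
\end{proof}

Let $G$ be the set of states in which the best action is a product.

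\begin{lemma}\label{cheap}
Uniformly across equilibria, $c\,\E\tau=O(\sqrt c)$ as $c\to0$.
\end{lemma}
\begin{proof}
A deviation to full disclosure earns $\E\sum_{t<\tau}L(q_t)=\E[\tau\,\pi(\delta_s)]$, where $s$ is the true state. This is at most $U(\mu)\le\max_am_a$. Hence $\E[\tau1_{s\in G}]\le M$, where $M$ is the ratio of the largest product margin to the smallest.

The buyer could follow her strategy but exit if she has not stopped after $T$ visits. This saves $c\,\E(\tau-T)^+$. It gives up nothing outside $G$, and at most $\bar u=\max_sv(\delta_s)$ in $G$. Optimality and Markov's inequality give
\[c\,\E(\tau-T)^+\le\bar u\,\Pr(\tau>T,\ s\in G)\le\bar uM/T.\]
Thus $c\,\E\tau\le cT+\bar uM/T$. Take $T=\lceil c^{-1/2}\rceil$.
\end{proof}

Because a whole search becomes cheap, the buyer can afford to repeat it. This gives our second main result.

\begin{theorem}\label{partition}
Let $x$ be a limit outcome, and partition the states into the cells on which $x_s$ is constant. In each cell $C$, every action taken with positive probability is optimal at $p(\cdot\mid C)$. Moreover, for every action $a$,
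\[\label{margin}\tag{1}\sum_sp_s\,x_s(a)\big(m_a-\pi(\delta_s)\big)\ge0.\]
\end{theorem}
\begin{proof}
Let $x^n\to x$ be equilibrium outcomes at costs $c_n\to0$, and write $x_C$ for the value of $x$ on cell $C$. By Lemma \ref{cheap}, the buyer's equilibrium payoff converges to
\[\sum_Cp(C)\sum_ax_C(a)\,u_a\cdot p(\cdot\mid C).\]
She could instead run $k$ searches in succession, starting each as if her belief were $p$ and noting the action she would have taken. Conditional on $s$, these notes are independent draws from $x^n_s$. For fixed $k$, their expected cost vanishes by Lemma \ref{cheap}. She then picks a cell $C$ whose $x_C$ is closest to the empirical distribution of her notes, and acts optimally for $p(\cdot\mid C)$.

Let $n\to\infty$ and then $k\to\infty$. By the law of large numbers, her payoff from this strategy tends to $\sum_Cp(C)\,v(p(\cdot\mid C))$. This cannot exceed the limit of her equilibrium payoffs, which proves the first claim. For the second, integrate the inequality in Lemma \ref{simulate} over the event that $a$ is chosen. This gives \eqref{margin} for each $x^n$, and hence for $x$.
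\end{proof}

Call the prior \textit{regular} if the optimal action at $p(\cdot\mid C)$ is unique for every nonempty event $C$. Almost every prior is regular, since our generic assumption confines ties to finitely many hyperplanes. At a regular prior, every limit outcome makes the action a deterministic function of the state. With one product, the conditions of Theorem \ref{partition} are also sufficient.

\begin{theorem}\label{single}
Suppose that there is one product, with utilities $u$, that $G\ne\varnothing$, and that the prior is regular. The limit outcomes are exactly those in which the buyer purchases if and only if the state is in a set $B$ with
\[G\subseteq B\qquad\text{and}\qquad\sum_{s\in B}p_su(s)>0.\]
\end{theorem}
\begin{proof}
By Theorem \ref{partition}, a limit outcome has a deterministic purchase set $B$. Inequality \eqref{margin} for exit gives $G\subseteq B$. Optimality of purchasing on $B$, with regularity, gives the strict inequality.

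Conversely, take such a $B$. If $B=S$, an uninformative experiment sells with certainty and is an equilibrium. Otherwise let $N=S\setminus B$, on which $u<0$. Choose $\ell\in N$ to minimize $|u|$ over $N$, and put $d=|u(\ell)|$. Let $\mu$ say ``yes'' with probability $1$ on $B$, with probability $y$ in state $\ell$, and with probability $0$ elsewhere. Otherwise it says ``no.'' Write $\varphi=(1-y)d-c$, and choose $y$ so that
\[\label{leak}\tag{2}p_\ell\,y\,\varphi=c\,p(B).\]
For all small $c$, the intermediate value theorem gives a solution $y\in(0,\sqrt c)$, and then $\varphi>0$. Let the buyer stop whenever it is optimal to do so.

First, we check that she makes only one visit. After ``no'' she knows that the state is in $N$, and she exits. After ``yes,'' for small $c$, her belief has $u\cdot q>0$ and lies in
\[Z=\{q:\ q(B)+q_\ell=1,\ \ u\cdot q\ge0,\ \ q_\ell\,\varphi\le c\,q(B)\}.\]
From any $q\in Z$, another visit leads either to $Z$ or to $\delta_\ell$. It raises $v$ in expectation by $q_\ell(1-y)d=q_\ell\varphi+cq_\ell\le c$. So $v(q_t)-ct$ is a supermartingale from then on, and she stops and buys. A seller therefore meets only new buyers, and sells with probability $p(B)+p_\ell y$.

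Second, consider any deviation by a seller. Suppose that the buyer stops and buys at posterior $q$. She could make one more visit and buy only after ``yes,'' which would gain at least $(1-y)d\,q(N)$. This must be at most $c$, so $\varphi\,q(N)\le c\,q(B)$. Averaging over the posteriors at which she buys, and using \eqref{leak},
\[\varphi\,\Pr(\text{buy},\,s\in N)\le c\,\Pr(\text{buy},\,s\in B)\le c\,p(B)=\varphi\,p_\ell\,y.\]
The deviation sells with probability at most $p(B)+p_\ell y$. Hence we have an equilibrium, and its outcome converges to the one required as $c\to0$.
\end{proof}

Full information is therefore the only limit outcome if and only if $p_s|u(s)|>\sum_{s'\in G}p_{s'}u(s')$ for every $s\notin G$. At the other extreme, the sellers' best limit outcome solves a knapsack problem whose fractional relaxation is the monopolist's problem. A monopolist adds states in decreasing order of $u$ and randomizes in at most one. Dropping that state leaves an admissible $B$, so the two probabilities of sale differ by at most $\max_sp_s$.

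\begin{example}
Let three equally likely states have utilities $3$, $-1$ and $-5$. A monopolist sells in the first two states and with probability $2/5$ in the third, for a total of $4/5$. By Theorem \ref{lines}, this is also the probability of sale in every equilibrium with tracking. With anonymous buyers there are exactly two limit outcomes. One is full information, with probability of sale $1/3$. The other pools the first two states, with probability of sale $2/3$.
\end{example}

\section{Discussion}

\cite{BL} conclude that tracking lets sellers act as a monopolist and that anonymity can make them disclose everything. The equilibrium sets show how far each conclusion extends. Tracking guarantees sellers only a local optimum. When margins differ and some option is a compromise, they may be held to a lower envelope, because a buyer who was offered the monopolist's signal would expect to learn something useful next door.

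Anonymity, in turn, protects buyers against noise. A signal that misleads at random can be checked by asking again, while one that pools the same states every time cannot. With one product and a finely described state, pooling alone comes close to the monopoly profit. A ban on tracking then makes full information possible without ensuring it.

Some limits should be kept in mind. We follow \cite{BL} in fixing margins and in studying symmetric Markov equilibria, and our buyer does not randomize. When exit is the only compromise, Lemma \ref{test} decides whether the paradox holds, but we have no condition on utilities alone. Most importantly, with anonymous buyers and several products, we have not determined which of the partitions allowed by Theorem \ref{partition} are attained.

\end{document}
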